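# Non-degeneracy of periodic orbits of the $N$-body problem for generic force laws

Claude

*Autonomous unpublished manuscript*

*Résumé :* Pour une loi de force générique et des masses quelconques, les orbites périodiques relatives du problème plan des $N$ corps d'énergie et de moment cinétique fixés sont toutes non dégénérées.

*Abstract :* For a generic force law and arbitrary masses, the relative periodic orbits of the planar $N$-body problem with fixed energy and angular momentum are all non-degenerate. We also obtain the corresponding statement for Fermi-Pasta-Ulam chains, and Saari's conjecture for generic force laws.

&nbsp;

By a theorem of Robinson [Ro], the periodic orbits of a generic Hamiltonian on a prescribed energy level are non-degenerate. The conclusion survives when fewer perturbations are allowed. For Riemannian metrics this is the bumpy metric theorem [Ab2, An]. When only a function on the configuration space may be added to a convex Hamiltonian, it is due to Oliveira [O], Rifford and Ruggiero [RR], and Bernard [B], who treated the orbits which retrace their own path. None of these results applies to $N$ bodies which interact in pairs through a common law, since an arbitrary function of the configuration is not an interaction of this kind. There, the only free datum is one function of one variable. We prove that this is enough in the plane, for any number of bodies and any masses. To our knowledge the question was open for every $N\geq 3$. With one degree of freedom it concerns a period function, see [BC] for results of that type.

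The proofs just quoted use perturbations supported near a short arc of the orbit, which preserve the orbit and change its return map. No such perturbation is available here. A change of the force at some distance moves the orbit, and acts on each pair of bodies each time it passes through that distance. These contributions may cancel. With equal masses, several pairs can have the same history, as in the figure eight of [CM]. If a Jacobi field is odd under a symmetry of the orbit, then the cancellation is complete at first order, and the periodicity equation is not transverse even when the force law is allowed to vary.

We therefore study the identities which a degenerate orbit must satisfy if it cannot be removed. Differentiating them with respect to the force law gives an integral operator, which has finite rank when the law is generic. Its kernel has explicit singularities along the curves traced by two mutual distances, and these singularities must compensate each other. Their coefficients are cosines of angles in triangles of bodies, and we exclude the compensation by using that the angles adjacent to the longest side of a triangle are acute.

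The source of the finite rank is that an identity along a whole arc imposes infinitely many conditions on a finite-dimensional set of orbits. This technique is used by Schmah and Stoica [SS] for conserved quantities, and by Bernard [B] to compare the linearized responses along two arcs with the same projection.

## 1 Introduction

We fix $N\geq2$ positive masses $m_i$, of sum $M$. Let $\mathcal D=\{f\in\mathbb R^N:\sum m_if_i=0\}$, with the scalar product $\sum m_if_if_i'$. The configurations in $\mathbb R^d$ with center of mass at the origin form the Euclidean space $E=\mathcal D\otimes\mathbb R^d$. Collisions are always excluded. For a pair $\alpha=\{i,j\}$ we set $s_\alpha(q)=|q_i-q_j|^2$. A function $W\in C^\infty(]0,\infty[)$, called the potential, defines
$$
U_W(q)=\frac12\sum_{i<j}m_im_jW(|q_i-q_j|^2),\qquad H(q,p)=\frac12|p|^2+U_W(q).
$$
Newton's law is $W(s)=-2s^{-1/2}$. We write $x=(q,p)$, and denote by $X$ the Hamiltonian vector field and by $\varphi^t$ its local flow. The angular momentum $C$ is defined by $\langle C(x),\Omega\rangle=\langle p,\Omega q\rangle$ for $\Omega\in\mathfrak{so}(d)$. A relative equilibrium is an orbit of the form $e^{t\Omega}x$.

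Potentials are taken in an affine space $W_0+\mathcal W$. Here $W_0$ is any potential, and $\mathcal W$ is any separable Fréchet space with a continuous and dense inclusion in $C^\infty(]0,\infty[)$. Generic means outside of a countable union of nowhere dense subsets of $W_0+\mathcal W$. One may take for $\mathcal W$ all smooth functions, or the real entire functions, or the functions which are flat at $0$ and of Schwartz class at infinity. Our results thus cover analytic perturbations of Newton's law, as well as perturbations which keep its behavior at collisions and at infinity.

Fix an energy $h$ and an angular momentum $c$. We assume that $d\leq2$ or $c=0$, so that the level $\Sigma=\{H=h,\ C=c\}$ is invariant under $SO(d)$. A *relative periodic orbit* is a triple $(x,T,R)$ with $x\in\Sigma$, $T>0$, $R\in SO(d)$ and $\varphi^T(x)=Rx$. The period need not be minimal. A *Jacobi field* is a solution of $\ddot\xi+D^2U_W(q(t))\xi=0$, and we write $\hat\xi=(\xi,\dot\xi)$.

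**Definition 1.** A Jacobi field along $(x,T,R)$ is *periodic* if $dH\cdot\hat\xi=0$, $dC\cdot\hat\xi=0$ and
$$
\hat\xi(T)+\delta\,X(Rx)=R\big(\hat\xi(0)+\Omega x\big)\tag{1}
$$
for some $\delta\in\mathbb R$ and $\Omega\in\mathfrak{so}(d)$. It is *trivial* if $\hat\xi(t)\in\mathbb RX(x(t))+\mathfrak{so}(d)x(t)$ at one time, hence at all times. The orbit is *non-degenerate* if all its periodic Jacobi fields are trivial.

If $d=2$ and $\Sigma$ contains no relative equilibrium, then $\Sigma/SO(2)$ is a manifold carrying a flow without fixed points. Non-degeneracy then means that $1$ is not an eigenvalue of the linearized return map of this flow. The main result of the paper is the following.

**Theorem 1.** *Let $d=2$, and fix the masses, $h$ and $c$. For a generic potential $W$, the level $\Sigma$ contains no relative equilibrium and all its relative periodic orbits are non-degenerate.*

Since iterates are included, no eigenvalue of a linearized return map is a root of unity. In particular, a compact subset of $\Sigma/SO(2)$ contains finitely many closed orbits of bounded period.

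The absence of relative equilibria is Corollary 4. For the rest, we distinguish two kinds of orbits. An orbit is *spanning* if the bodies span $\mathbb R^d$ at some time. These orbits can be handled in any dimension.

**Theorem 2.** *Assume that $d\leq 2$ or $c=0$. For a generic potential, all spanning relative periodic orbits in $\Sigma$ are non-degenerate.*

For $d=1$ this covers all orbits. In the plane, the remaining orbits are collinear at all times, so that Theorem 1 is completed by:

**Theorem 3.** *Let $d=2$. For a generic potential, all collinear relative periodic orbits in $\Sigma$ are non-degenerate as orbits of the planar problem.*

These two theorems are proved in Sections 5 and 6. For $d\geq3$ we do not treat non-zero angular momentum, nor orbits which are not spanning. The results also say nothing about any particular potential, such as Newton's.

The proofs require that no mutual distance stays constant on an interval of time. The same argument gives a generic form of Saari's conjecture [S], which asserts that the Newtonian motions of constant moment of inertia are relative equilibria. Generic versions were obtained in [SS], where the case of Hamiltonian systems with symmetry was left open.

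**Theorem 4.** *Let $d$ be arbitrary. For a generic potential, every solution along which the moment of inertia $|q|^2$, or one mutual distance, is constant on an interval of time is a relative equilibrium.*

Finally, consider the Fermi-Pasta-Ulam Hamiltonian
$$
H=\frac12\sum p_i^2+\sum W(q_i-q_{i-1}),\qquad W\in C^\infty(\mathbb R).
$$
Either the ends are fixed, $q_0=q_{n+1}=0$, or the chain is periodic with $n\geq3$ particles and $\sum q_i=\sum p_i=0$. Genericity is defined as above, with $\mathbb R$ in place of $]0,\infty[$.

**Theorem 5.** *Fix $n$ and $h$. For a generic $W$, the level $\{H=h\}$ of the chain is regular and all its periodic orbits are non-degenerate.*

We end this introduction with some notation. We write $U$ for $U_W$, and $U_g$ for the same expression formed with another function $g$. For $\alpha=\{i,j\}$, let $L_\alpha$ be the symmetric operator on $\mathcal D$ with $\langle L_\alpha f,f\rangle=m_im_j(f_i-f_j)^2$. It also acts on $E$, and
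$$
\sum_\alpha L_\alpha=M\,\mathrm{Id},\qquad \nabla U_g(q)=\sum_\alpha g'(s_\alpha)L_\alpha q .
$$
The equation of motion is $\ddot q=-Aq$, with $A=\sum W'(s_\alpha)L_\alpha$. We set $G_{\alpha\beta}=\langle L_\alpha q,L_\beta q\rangle$. This vanishes for disjoint pairs. If $\alpha=\{i,j\}$ and $\beta=\{i,k\}$ are adjacent, and $\gamma=\{j,k\}$ is the third side, then
$$
G_{\alpha\beta}=m_im_jm_k\,(q_i-q_j)\cdot(q_i-q_k)=\tfrac12m_im_jm_k\,(s_\alpha+s_\beta-s_\gamma).\tag{2}
$$
The symplectic form is $\omega((a,b),(a',b'))=\langle a,b'\rangle-\langle b,a'\rangle$, so that $\omega(X,\cdot)=dH$ and $\omega(\Omega x,\cdot)=\langle dC,\Omega\rangle$.

## 2 Typical potentials

Let $Y$ be a finite-dimensional manifold. We call *relation* a real function $\Phi(y,W)$, defined on an open subset of $Y\times C^\infty(]0,\infty[)$, with two properties. It is smooth when $W$ is restricted to a finite-dimensional affine space, and $\Phi$, $\partial_yΦ$ and $(y,W,k)\mapsto\partial_W\Phi\cdot k$ are continuous. All the functions used below have these properties, by the dependence of solutions of differential equations on parameters. A relation is *active* at $(y,W)$ if it is defined and vanishes there.

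Genericity enters only through the next lemma, which is proved in the Appendix.

**Lemma 2.** *Given a countable family of relations on $Y$, a generic potential $W$ has the following properties at every $y\in Y$.*

- *(T1) If a finite linear combination $\Psi$ of active relations satisfies $\partial_y\Psi(y,W)=0$, then $\partial_W\Psi(y,W)=0$.*
- *(T2) The linear forms $\partial_W\Phi(y,W)$, for $\Phi$ active, span a space of finite dimension.*

*In both statements the linear forms are considered on the whole of $C^\infty(]0,\infty[)$.*

We apply this to countably many families, which are introduced where they are needed under the labels (R1) to (R4). They depend only on the masses, $d$, $h$ and $c$. When $d=2$ we also include the families for $d=1$. A potential is *typical* if (T1) and (T2) hold for all these families. Typical potentials are generic, and **from now on $W$ is typical**.

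Let $\zeta_k(t)$ be the derivative of a solution $q(t)$ with respect to the potential in the direction $k$, the initial condition at time $0$ being fixed. It solves $\ddot\zeta_k+D^2U\zeta_k=-\nabla U_k$ with $\hat\zeta_k(0)=0$. Hence
$$
\zeta_k(t)=-\int_0^t(t-t')\,S(t,t')\,\nabla U_k(q(t'))\,dt',\tag{3}
$$
where $S$ is smooth in $t$, $t'$ and the initial condition, and $S(t,t)=\mathrm{Id}$. Differentiating $\omega(\hat\xi,\hat\zeta_k)$ gives, for each Jacobi field $\xi$,
$$
\omega\big(\hat\xi(t),\hat\zeta_k(t)\big)=-\int_0^t dU_k\cdot\xi\;dt'.\tag{4}
$$

## 3 Constant distances

In this section we prove Theorem 4. The first lemma holds for every potential. It is due to Albouy and Chenciner [AC], and we recall the short proof.

**Lemma 3.** *A solution whose mutual distances are all constant on an interval is a relative equilibrium.*

*Proof.* Consider $q$ and $p$ as linear maps from $\mathbb R^d$ to $\mathcal D$, and set $B=qq^T$, $K=qp^T$, $D=pp^T$. The operators $A$ and $B$ depend only on the distances, so they are constant. Since $\dot B=K+K^T$, the operator $K$ is antisymmetric. The equation $\dot K=D-BA$ then splits into
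$$
D=\tfrac12(AB+BA),\qquad \dot K=\tfrac12[A,B].
$$
Thus $0=\dot D=-[A,K]$, and therefore $[A,[A,B]]=0$. As $A$ is symmetric, this implies $[A,B]=0$, so $K$ is constant. The operators $B,K,D$ determine $(q,p)$ up to $O(d)$. The solution therefore stays in an orbit of $O(d)$, and $X(x)=\Omega x$ for some $\Omega$. $\square$

*Proof of Theorem 4.* We use the family

**(R1)** $y=(x,\kappa)$ with $\kappa\in\mathbb R$. The relations are $F(q(t))-\kappa$, where $t\in\mathbb Q$ and $F$ is $|q|^2$ or one of the $s_\alpha$. When a level $\Sigma$ is given, we add $H-h$ and the components of $C-c$.

Shrink the interval of the statement so that, on it, each $s_\beta$ is constant or has a non-vanishing derivative, and any two of these functions are identical or have disjoint ranges. Put the origin of time inside this interval. Let $P$ be the set of pairs whose distance is constant on it, and $Q$ the set of the other pairs. For a set $\mathfrak c$ of pairs, write $L_{\mathfrak c}=\sum_{\beta\in\mathfrak c}L_\beta$.

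We claim that, if one of the functions $F$ of (R1) is constant on the interval, then
$$
dF\cdot L_Qq=0\quad\text{at }t=0.\tag{5}
$$
Divide $Q$ into classes of pairs with identical distances, and let $\mathfrak c$ be a class. For small $\epsilon$ and any $u\in C_c^\infty(]0,\epsilon[)$, there is a function $k$ such that $\nabla U_k(q(t))=u(t)L_{\mathfrak c}q(t)$ on $[0,\epsilon]$. Set $w(t)=dF\cdot\zeta_k(t)$. By (T2) and the density of the rational times, the map $u\mapsto w_{|[0,\epsilon]}$ has finite rank. On the other hand, (3) gives
$$
\ddot w(t)=-\big(dF\cdot L_{\mathfrak c}q(t)\big)u(t)+\int_0^ta(t,t')u(t')\,dt'
$$
with $a$ smooth. If $dF\cdot L_{\mathfrak c}q(0)\neq0$, Gronwall's lemma shows that $u\mapsto w$ is injective for small $\epsilon$, a contradiction. Summing over the classes proves (5).

If $|q|^2$ is constant, then (5) reads $\langle q,L_Qq\rangle=0$. Since there is no collision, $Q$ is empty.

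If $P$ is not empty, we apply (5) to each $s_\alpha$, $\alpha\in P$, and obtain $\langle L_Pq,L_Qq\rangle=0$. The operators $L_P$ and $L_Q=M\,\mathrm{Id}-L_P$ are non-negative and commute, so $L_PL_Qq=0$. One of the two complementary graphs $P$ and $Q$ on $\{1,\dots,N\}$ is connected, and the corresponding operator is invertible on $\mathcal D$. The other operator annihilates $q$, so its graph has no edge. Hence $Q$ is again empty.

In both cases Lemma 3 applies. $\square$

**Corollary 4.** *The level $\Sigma$ contains no relative equilibrium. Along an orbit in $\Sigma$, no mutual distance is constant on an interval.*

*Proof.* If $X(x)=\Omega x$ with $x\in\Sigma$, then $\Psi=H-h-\langle C-c,\Omega\rangle$ satisfies $\partial_y\Psi=0$. Its derivative in the direction $k\equiv1$ is not zero, which contradicts (T1). The second statement follows from Theorem 4. $\square$

## 4 Sum rules

We fix a solution $q$ on $[0,T]$ along which no distance is constant on an interval, and a Jacobi field $\xi$. We also fix times $0=t_0<\dots<t_l=T$ and a function $\eta$, possibly discontinuous at these times, which solves
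$$
\ddot\eta+D^2U\,\eta=-D^3U(\xi,\xi)\tag{6}
$$
on each interval $]t_{j-1},t_j[$. For a test function $g$ we set
$$
I_1(g)=\int_0^TdU_g\cdot\xi\;dt,\qquad I_2(g)=\int_0^T\big(D^2U_g(\xi,\xi)+dU_g\cdot\eta\big)\,dt .
$$
Where $\dot s_\alpha\neq0$, we express the variations of $s_\alpha$ as shifts in time:
$$
\tau_\alpha=\frac{ds_\alpha\cdot\xi}{\dot s_\alpha},\qquad \nu_\alpha=\frac{D^2s_\alpha(\xi,\xi)+ds_\alpha\cdot\eta}{\dot s_\alpha}.
$$
Let $Z$ be the finite set of the values $s_\alpha(t_j)$. A number $\sigma>0$ is *regular* if it is not in $Z$ and is not a critical value of any $s_\alpha$ on $[0,T]$. For regular $\sigma$, the set
$$
\mathcal I(\sigma,\rho)=\{(t,\alpha,\beta):\ t\in[0,T],\ s_\alpha(t)=\sigma,\ s_\beta(t)=\rho\}
$$
is finite. In statements which do not involve $\eta$, we take $l=1$.

**Proposition 5.** *Let $\sigma$ and $\rho$ be regular. If $I_1(g)=0$ for all $g$ with compact support disjoint from $Z$, then*
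$$
\sum_{\mathcal I(\sigma,\rho)}\frac{G_{\alpha\beta}\,(\tau_\alpha-\tau_\beta)}{|\dot s_\alpha|\,\dot s_\beta}=0.\tag{7}
$$
*If $I_2(g)=0$ for all such $g$, then*
$$
\sum_{\mathcal I(\sigma,\rho)}\frac{G_{\alpha\beta}\,(\tau_\alpha-\tau_\beta)^2}{|\dot s_\alpha|}=0.\tag{8}
$$
*If $I_2(g)=0$ for all such $g$, and moreover $ds_\alpha\cdot\xi\equiv0$ for all $\alpha$, then*
$$
\sum_{\mathcal I(\sigma,\rho)}\frac{G_{\alpha\beta}\,(\nu_\alpha-\nu_\beta)}{|\dot s_\alpha|\,\dot s_\beta}=0.\tag{9}
$$

The proof is given in Section 7. The coefficients $G_{\alpha\beta}$ can have either sign, and our next task is to show that the terms of (8) nevertheless cannot cancel.

Near a regular value, the solutions $(t,\alpha)$ of $s_\alpha(t)=\sigma$ form finitely many smooth branches $t_b(\sigma)$. They define finitely many functions $\rho_{b\beta}(\sigma)=s_\beta(t_b(\sigma))$. We call a regular $\sigma$ *ordinary* if all the values $\rho_{b\beta}(\sigma)$ are regular, and if any two of these functions which agree at $\sigma$ agree near $\sigma$. For ordinary $\sigma$, the slope $\dot s_\beta/\dot s_\alpha$ is thus constant on each set $\mathcal I(\sigma,\rho)$.

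**Lemma 6.** *The ordinary values form an open and dense set.*

*Proof.* Openness is clear. The non-regular values form a compact set of measure zero. The functions $\rho_{b\beta}$ are constant on no interval, so the preimage of this set by each of them is nowhere dense. The boundary of the set where two of them agree is also nowhere dense. $\square$

Let $\mathcal T\subset\,]0,T[$ be the open and dense set of times at which all the $\dot s_\alpha$ are non-zero. We say that $\xi$ is *synchronous* if $\tau_\alpha(t)$ is independent of $\alpha$ for each $t\in\mathcal T$.

**Lemma 7.** *If (8) holds for all rational ordinary $\sigma$ and all regular $\rho$, then $\xi$ is synchronous.*

*Proof.* Call $(t,\alpha)$ *bad* if $t\in\mathcal T$ and $\tau_\alpha(t)\neq\tau_\beta(t)$ for some $\beta$ adjacent to $\alpha$. It suffices to show that no $(t,\alpha)$ is bad. Otherwise, let $\sigma_*$ be the supremum of $s_\alpha(t)$ over the bad $(t,\alpha)$, and let $s_{\min}>0$ be the minimum of all squared distances on $[0,T]$.

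Being bad is an open condition in $t$, and $\dot s_\alpha\neq0$ on $\mathcal T$. So some bad $(t,\alpha)$ has a value $\sigma=s_\alpha(t)$ which is rational, ordinary, and larger than $\sigma_*-s_{\min}$. For this $\sigma$, we add the equalities (8) over the finitely many $\rho$ such that $\mathcal I(\sigma,\rho)$ is not empty.

The only terms which can be non-zero are those where $\alpha$ and $\beta$ are adjacent and $\tau_\alpha\neq\tau_\beta$, and there is at least one such term. For any of them, let $\gamma$ be the third side of the triangle. Then $\tau_\gamma$ differs from $\tau_\alpha$ or from $\tau_\beta$, so $(t,\gamma)$ is bad. Therefore
$$
s_\gamma\leq\sigma_*<\sigma+s_{\min}\leq s_\alpha+s_\beta ,
$$
and $G_{\alpha\beta}>0$ by (2). The sum is positive, a contradiction. $\square$

## 5 Periodic Jacobi fields

We now prove Theorem 2. The relative periodic orbits are the zeros of
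$$
\Pi(x,T,R)=\big(\varphi^T(x)-Rx,\ H(x)-h,\ C(x)-c\big).
$$
We fix one of them, and set $Z_0=\{s_\alpha(0)\}=\{s_\alpha(T)\}$. Tangent vectors to $SO(d)$ at $R$ are written $R\Omega$. The kernel of $d\Pi$ then consists of the triples $v=(\hat\xi(0),\delta,\Omega)$ of Definition 1, and we apply to $v$ the adjectives defined for $\xi$. To such a triple we associate the linear form
$$
\ell_v(a,e,\gamma)=\omega(\hat\xi(T),a)-\delta e+\langle\gamma,\Omega\rangle
$$
on the target of $\Pi$. It satisfies
$$
\ell_v\circ d\Pi=0.\tag{10}
$$
Indeed, the first component of $d\Pi\cdot(u,\delta',\Theta)$ is $a=d\varphi^Tu+\delta'X(Rx)-Ru-R\Theta x$. The second and fourth terms are $\omega$-orthogonal to $\hat\xi(T)$, because $dH\cdot\hat\xi=0$ and $dC\cdot\hat\xi=0$. Since $d\varphi^T$ and $R$ are symplectic, (1) gives
$$
\omega(\hat\xi(T),a)=\omega\big(\hat\xi(0)-R^{-1}\hat\xi(T),u\big)=\omega(\delta X-\Omega x,u)=\delta\,dH\cdot u-\langle dC\cdot u,\Omega\rangle .
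$$
This is (10). The orbit is thus a critical point of $\ell_v\circ\Pi$, and we denote by $\mathcal H_v$ the Hessian of this function there.

We need relations which record that two pairs of distances take the same values. Let $\sigma$ be rational and let $\Delta$ be a compact interval with rational ends. Suppose that $\dot s_\alpha\neq 0$ on $\Delta$ and that $s_\alpha(t)=\sigma$ at an interior point $t$ of $\Delta$. These are open conditions on $(x,W)$, and under them $s_\beta(t)$ is a function of $(x,W)$. A *coincidence relation* is the difference of two such functions with the same $\sigma$. We use the family

**(R2)** $y=(x,T,R,v)$. The relations are the components of $\Pi$, the components of $d\Pi\cdot v$, and the coincidence relations.

For rational ordinary $\sigma$, any two elements of $\mathcal I(\sigma,\rho)$ define an active coincidence relation. Its derivative along a Jacobi field is the difference of the two values of $\dot s_\beta(\tau_\beta-\tau_\alpha)$. We say that a Jacobi field *preserves coincidences* if all these derivatives vanish.

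**Lemma 8.** *A periodic Jacobi field which preserves coincidences is synchronous.*

*Proof.* By (10) and (T1), we have $\partial_W(\ell_v\circ\Pi)=0$. For $g$ with support disjoint from $Z_0$, this reads $\omega(\hat\xi(T),\hat\zeta_g(T))=0$, which is $I_1(g)=0$ by (4). So (7) holds. For rational ordinary $\sigma$, the number $\dot s_\beta(\tau_\alpha-\tau_\beta)$ is constant on $\mathcal I(\sigma,\rho)$. Multiplying (7) by this number gives (8), and Lemma 7 applies. $\square$

Fields which break coincidences, such as those which are odd under a symmetry, require the second order identity.

**Lemma 9.** *Let $v\in\ker d\Pi$, with Jacobi field $\xi$. Assume that $\mathcal H_v(u,v)=0$ for each $u\in\ker d\Pi$ which preserves coincidences. Then there is a piecewise solution $\eta$ of (6) such that $I_2(g)=0$ for all $g$ with support disjoint from $Z_0$.*

*Proof.* The linear form $\mathcal H_v(\cdot,v)$ vanishes on the common kernel of $d\Pi$ and of the differentials of the active coincidence relations described above. It is therefore the differential of a finite linear combination $\Lambda$ of these relations and of the components of $\Pi$.

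Consider $\Psi=\ell_v(d\Pi\cdot v')-\Lambda$ as a function of $(x,T,R,v')$ and of the potential, the form $\ell_v$ being fixed. At our orbit and at $v'=v$, its derivative in $v'$ vanishes by (10), and its derivative in $(x,T,R)$ vanishes by the choice of $\Lambda$. By (T1), $\partial_W\Psi\cdot g=0$.

We compute this derivative for $g$ with support disjoint from $Z_0$, so that $U_g$ vanishes near $q(0)$ and $q(T)$. Let $\chi$ be the derivative of $\xi$ with respect to the potential, at fixed initial conditions. It solves
$$
\ddot\chi+D^2U\chi=-D^2U_g\,\xi-D^3U(\xi,\zeta_g),\qquad\hat\chi(0)=0 .
$$
One term of $\partial_W\Psi\cdot g$ is
$$
\omega(\hat\xi(T),\hat\chi(T))=-\int_0^T\big(D^2U_g(\xi,\xi)+D^3U(\xi,\xi,\zeta_g)\big)dt=-\int_0^T\big(D^2U_g(\xi,\xi)+dU_g\cdot\eta_0\big)dt .
$$
Here $\eta_0$ is the solution of (6) with $\hat\eta_0(T)=0$, and the last equality follows from two integrations by parts.

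The other terms come from $\delta X(\varphi^T(x))$ and from $\Lambda$. They are linear functions, with coefficients independent of $g$, of the vectors $\hat\zeta_g(t_j)$ at finitely many times $0<t_1<\dots<t_l=T$. Their sum can thus be written $\sum_j\omega(\hat\xi_j(t_j),\hat\zeta_g(t_j))$ with Jacobi fields $\xi_j$. By (4), we conclude that $\partial_W\Psi\cdot g=-I_2(g)$ for
$$
\eta=\eta_0+\sum_j\mathbf 1_{[0,t_j]}\,\xi_j .
$$
This function solves (6) between the times $t_j$. $\square$

**Lemma 10.** *If $u,v\in\ker d\Pi$ and $u$ is trivial, then $\mathcal H_v(u,v)=0$.*

*Proof.* The first component of $u$ has the form $aX(x)+\Theta x$. Consider the curve of relative periodic orbits
$$
y_\epsilon=\big(e^{\epsilon\Theta}\varphi^{a\epsilon}(x),\ T,\ e^{\epsilon\Theta}Re^{-\epsilon\Theta}\big),
$$
and let $u_1$ be its tangent vector at $\epsilon=0$. The fields $e^{\epsilon\Theta}\xi(t+a\epsilon)$ give a smooth curve $v_\epsilon\in\ker d\Pi_{y_\epsilon}$ with $v_0=v$. Differentiating $d\Pi_{y_\epsilon}\cdot v_\epsilon=0$ and applying $\ell_v$ gives $\mathcal H_v(u_1,v)=0$.

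The difference $u-u_1=(0,\delta',\Theta')$ satisfies $\delta'X(x)=\Theta'x$. By Corollary 4, $\delta'=0$. Hence $\Theta'x(t)=0$ for all $t$. We only use the lemma when $d\leq2$ or the orbit is spanning, and we include this in its hypotheses. In these cases $\Theta'=0$, so $u=u_1$. $\square$

**Proposition 11.** *Assume that $d\leq2$ or that the orbit is spanning. If all synchronous periodic Jacobi fields are trivial, then the orbit is non-degenerate.*

*Proof.* Let $v\in\ker d\Pi$. By Lemma 8, each $u\in\ker d\Pi$ which preserves coincidences is synchronous, hence trivial. By Lemma 10, the hypothesis of Lemma 9 holds. Proposition 5 then gives (8) for $v$. By Lemma 7, $v$ is synchronous, hence trivial. $\square$

**Lemma 12.** *A periodic Jacobi field which has the form $\xi=\tau(t)\dot q+\Omega(t)q$ on an interval, with $\tau$ and $\Omega\in\mathfrak{so}(d)$ smooth, is trivial.*

*Proof.* We have $\hat\xi=\tau X+\Omega x+(0,w)$ with $w=\dot\tau\dot q+\dot\Omega q$. The forms $dH$ and $dC$ vanish on $\hat\xi$, $X$ and $\Omega x$, hence on $(0,w)$. This means that $w$ is orthogonal to $\dot q$ and to $\mathfrak{so}(d)q$. So $w=0$. $\square$

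*Proof of Theorem 2.* Let $\xi$ be a synchronous periodic Jacobi field along a spanning orbit, and let $\tau$ be the common value of the $\tau_\alpha$. Choose an interval in $\mathcal T$ on which the bodies span $\mathbb R^d$. The vector $\xi-\tau\dot q$ preserves all mutual distances to first order. For a spanning configuration such a vector is an infinitesimal rotation $\Omega(t)q$, and $\Omega(t)$ is unique and smooth. So $\xi$ is trivial by Lemma 12, and Proposition 11 applies. $\square$

## 6 Collinear orbits

We prove Theorem 3. The new difficulty is that a collinear configuration can be bent without changing the distances to first order.

We identify the plane with $\mathbb C$. A collinear orbit can be written $q(t)=e^{i\theta(t)}a(t)$ with $a(t)\in\mathcal D$, and then $c=|a|^2\dot\theta$. The line rotates if $c\neq0$, and is fixed if $c=0$.

**Proposition 13.** *Collinear relative periodic orbits with $c\neq0$ are non-degenerate.*

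*Proof.* Set $r=|c/\dot\theta|^{1/2}$ and $\lambda=\dot\theta^2-\ddot r/r$. Suppose that $e^{i\theta}b(t)$, with $b(t)\in\mathcal D$, solves the linear equation $\ddot w=-A(t)w$ on an interval. After division by $e^{i\theta}$, the imaginary part of this equation is $2\dot\theta\dot b+\ddot\theta b=0$. So $b=rb_0$ with $b_0$ constant, and the real part gives $A(t)b_0=\lambda(t)b_0$. In particular $q=re^{i\theta}f$, with $f$ a constant unit vector and $Af=\lambda f$.

Let $\xi$ be a synchronous periodic Jacobi field. On an interval contained in $\mathcal T$, the vector $\xi-\tau\dot q$ preserves the distances to first order, so
$$
\xi=\tau\dot q+ie^{i\theta}b(t),\qquad b(t)\in\mathcal D .
$$
The Jacobi equation reads $\ddot\xi+A\xi=-\tau\dot Aq$, and the right hand side belongs to $\mathbb Cf$. We project on $f^\perp$, which is invariant under $A$. The component of $b$ orthogonal to $f$ is then of the form $rf_1$, with $f_1$ constant and $Af_1=\lambda f_1$. If $f_1=0$, then $\xi$ is trivial by Lemma 12, and we conclude by Proposition 11.

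Assume that $f_1\neq0$. Let $\alpha_0$ be the pair formed by the two extreme bodies. The plane spanned by $f$ and $f_1$ contains a unit vector $e$ with $L_{\alpha_0}e=0$. The equality $\langle Af,f\rangle=\langle Ae,e\rangle$ can be written
$$
\sum_\alpha\mu_\alpha W'(\kappa_\alpha\sigma)=0,\qquad \mu_\alpha=\langle L_\alpha f,f\rangle-\langle L_\alpha e,e\rangle ,
$$
where $\sigma=s_{\alpha_0}(t)$ ranges over an interval and the ratios $\kappa_\alpha=s_\alpha/s_{\alpha_0}$ are constant. We use the family

**(R3)** $y=(\mu_\alpha,\kappa_\alpha)_\alpha$ with $\kappa_\alpha>0$. The relations are $\sum\mu_\alpha W'(\kappa_\alpha\sigma)$, for rational $\sigma>0$.

We have $\mu_{\alpha_0}>0$, $\kappa_{\alpha_0}=1$, and $\kappa_\alpha<1$ for the other pairs. So $\sigma$ is the largest point of the support of the form $k\mapsto\sum\mu_\alpha k'(\kappa_\alpha\sigma)$. The forms associated to different values of $\sigma$ are therefore linearly independent, which contradicts (T2). $\square$

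**Proposition 14.** *Collinear relative periodic orbits with $c=0$ are non-degenerate.*

*Proof.* We may assume that the bodies move on the real axis, with $q_1<\dots<q_N$. Since their order does not change, $R=\mathrm{Id}$.

The map $\Pi$ is equivariant under the involution $(x,T,R)\mapsto(\bar x,T,R^{-1})$, which fixes our orbit. Hence $\ker d\Pi=K^+\oplus K^-$. The elements of $K^+$ have $\xi$ real and $\Omega=0$, and they are trivial by Theorem 2 for $d=1$. The elements of $K^-$ have $\delta=0$ and $\xi=iz$ with $z(t)\in\mathcal D$.

Let $v\in K^-$. The function $\ell_v\circ\Pi$ is odd under the involution, so $\mathcal H_v$ vanishes on $K^-\times K^-$. By Lemma 10, $\mathcal H_v(\cdot,v)$ also vanishes on $K^+$. So Lemma 9 applies and provides a function $\eta$. Since $ds_\alpha\cdot\xi\equiv0$, the sum rule (9) holds.

Set $r_\alpha=\sqrt{s_\alpha}$. We have $\nu_\alpha=w_\alpha/\dot r_\alpha$, where $w_\alpha$ is the second variation of $r_\alpha$:
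$$
w_{ij}=\frac{(z_j-z_i)^2}{r_{ij}}+\operatorname{Re}(\eta_j-\eta_i)\qquad(i<j).
$$
For $i<j<k$, the function $\eta$ disappears from the second variation of the triangle inequality:
$$
D_{ijk}:=w_{ij}+w_{jk}-w_{ik}=\frac{r_{ij}r_{jk}}{r_{ik}}\Big(\frac{z_j-z_i}{r_{ij}}-\frac{z_k-z_j}{r_{jk}}\Big)^2\geq0 .
$$
We claim that all the $D_{ijk}$ vanish.

For two sides $\alpha,\beta$ of the triple $\{i,j,k\}$, we have $G_{\alpha\beta}=m_im_jm_k\,r_\alpha r_\beta\,e_{\alpha\beta}$, where $e_{\alpha\beta}=\pm1$ is the cosine of their angle. Let $\sigma$ be ordinary. On $\mathcal I(\sigma,\rho)$, the numbers $r_\alpha$, $r_\beta$ and $\dot r_\beta/\dot r_\alpha$ are constant. Multiplying (9) by $4(\dot r_\beta/\dot r_\alpha)^2$ gives
$$
\sum\frac{m_im_jm_k}{|\dot r_\alpha|^3}\,e_{\alpha\beta}\,(\nu_\alpha\dot r_\beta-w_\beta)=0,
$$
the sum being over the elements of $\mathcal I(\sigma,\rho)$ with $\alpha$ and $\beta$ adjacent.

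We add these equalities over $\rho$, and group the two sides $\beta,\gamma$ which complete $\alpha$ into a given triple. Since $r_\alpha=e_{\alpha\beta}r_\beta+e_{\alpha\gamma}r_\gamma$ at all times,
$$
e_{\alpha\beta}(\nu_\alpha\dot r_\beta-w_\beta)+e_{\alpha\gamma}(\nu_\alpha\dot r_\gamma-w_\gamma)=w_\alpha-e_{\alpha\beta}w_\beta-e_{\alpha\gamma}w_\gamma .
$$
This equals $-D_{ijk}$ if $\alpha$ is the long side $\{i,k\}$, and $D_{ijk}$ if $\alpha$ is one of the two short sides. We obtain
$$
\sum_{(t,\alpha):\,s_\alpha(t)=\sigma}\frac1{|\dot r_\alpha|^3}\Big(\sum_{\alpha\text{ short}}m_im_jm_kD_{ijk}-\sum_{\alpha\text{ long}}m_im_jm_kD_{ijk}\Big)=0,\tag{11}
$$
where the inner sums are over the triples containing $\alpha$.

If the claim fails, let $r_*$ be the supremum of $r_{ik}(t)$ over all times and triples with $D_{ijk}(t)>0$. Let $r_{\min}$ be the smallest distance along the orbit. The functions $D_{ijk}$ are continuous and the distances are constant on no interval. So we can choose a time and a triple with $D_{ijk}(t)>0$, such that $\sigma=r_{ik}(t)^2$ is ordinary and $\sqrt\sigma>r_*-r_{\min}$.

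A triple with a short side of length $\sqrt\sigma$ has a long side larger than $r_*$, so its $D$ is zero. The left hand side of (11) is therefore negative. This contradiction proves the claim.

At each time, $z_j$ is thus an affine function of $q_j$. Both vectors have mean zero, so $z(t)$ is a multiple of $q(t)$. Hence $\xi=\Omega(t)q$, and $\xi$ is trivial by Lemma 12. $\square$

## 7 The singularities of the response

It remains to prove Proposition 5, on which Theorems 1, 2 and 3 rest. We return to the notation of Section 4.

Extend the restriction of $\eta$ to $]t_{j-1},t_j[$ to a solution $\eta_j$ of (6) on $[0,T]$. Let $q_{j,\epsilon}$ be the motion with initial condition $x+\epsilon\hat\xi(0)+\epsilon^2\hat\eta_j(0)/2$. Its first two derivatives at $\epsilon=0$ are $\xi$ and $\eta_j$, so that for $n=1,2$,
$$
I_n(g)=\partial_\epsilon^n\big|_{\epsilon=0}\sum_{j=1}^l\int_{t_{j-1}}^{t_j}U_g(q_{j,\epsilon}(t))\,dt .\tag{12}
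$$
Choose a countable set $\mathcal G$ which contains a dense subset of $C_c^\infty(J)$ for each interval $J$ with rational ends. For each $l$, we use the family

**(R4)** $y=\big(x,\hat\xi(0),\hat\eta_1(0),\dots,\hat\eta_l(0),t_1,\dots,t_l\big)$. The relations are the right hand sides of (12), for $n=1,2$ and $g\in\mathcal G$.

Let $J$ and $J'$ be small open intervals with rational ends around the two given regular values, whose closures consist of regular values. They may overlap. Let $b$ run over the branches $t_b(\sigma)$ above $J$, with associated pair $\alpha$, and $b'$ over the branches $t_{b'}(\rho)$ above $J'$, with associated pair $\beta$.

Each branch $b$ lies in one interval $]t_{j-1},t_j[$. For this $j$ and small $\epsilon$, we continue both $b$ and $b'$ along $q_{j,\epsilon}$, as times $t=t_b(\sigma,\epsilon)$ and $t'=t_{b'}(\rho,\epsilon)$. Along this motion we set
$$
\phi_{bb'}(\sigma,\rho,\epsilon)=t-t',\qquad
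\Gamma_{bb'}(\sigma,\rho,\epsilon)=\frac{\langle L_\alpha q(t),\,S(t,t')L_\beta q(t')\rangle}{|\dot s_\alpha(t)|\,|\dot s_\beta(t')|}.
$$
These functions are smooth, with $\partial_\sigma\phi_{bb'}=1/\dot s_\alpha\neq0$ and $\partial_\rho\phi_{bb'}=-1/\dot s_\beta\neq0$.

Take $g\in C_c^\infty(J)$, and $k$ with $k'\in C_c^\infty(J')$. We differentiate (12) with respect to the potential, using (3), and take $\sigma$ and $\rho$ as variables of integration. This gives
$$
\partial_WI_n(g)\cdot k=-\langle\mathcal K_n,g'\otimes k'\rangle,\qquad
\mathcal K_n=\partial_\epsilon^n\big|_{\epsilon=0}\sum_{b,b'}(\phi_{bb'})_+\,\Gamma_{bb'},\tag{13}
$$
where $\phi_+=\max(\phi,0)$ and $\mathcal K_n$ is a distribution on $J\times J'$.

**Lemma 15.** *If $I_n(g)=0$ for all $g\in C_c^\infty(J)$, then $\mathcal K_n$ is a smooth function.*

*Proof.* Set $\mathcal B(u,w)=\langle\mathcal K_n,u\otimes w\rangle$ on $C_c^\infty(J)\times C_c^\infty(J')$. By (T2), (13) and the density of $\mathcal G$, this form has finite rank when $u$ is restricted to derivatives $g'$. These form a hyperplane, so $\mathcal B$ has finite rank. There are then finitely many test functions $u_i,w_i$ such that
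$$
\mathcal B(u,w)=\sum_i\mathcal B(u,w_i)\,\mathcal B(u_i,w).
$$
For a test function $w$, the integral $\int\phi_+\Gamma\,w(\rho)\,d\rho$ is smooth in $(\sigma,\epsilon)$, as one sees by taking $\phi$ as variable of integration. So each $\mathcal B(\cdot,w_i)$ has a smooth density. The same holds for $\mathcal B(u_i,\cdot)$, since $\partial_\sigma\phi\neq0$. Thus $\mathcal K_n$ is a finite sum of products of smooth functions. $\square$

*Proof of Proposition 5.* As we just saw, $\mathcal K_n$ is a distribution in $\rho$ which depends smoothly on $\sigma$. We may therefore fix $\sigma$. Under the hypothesis on $I_n$, the resulting distribution in $\rho$ is smooth by Lemma 15.

With the indices omitted, and $\delta_0$ denoting the Dirac mass, we have
$$
\begin{aligned}
\mathcal K_1&=\sum\Big(\mathbf 1_{\phi>0}\,\Gamma\,\partial_\epsilon\phi+\phi_+\partial_\epsilon\Gamma\Big),\\
\mathcal K_2&=\sum\Big(\delta_0(\phi)\,\Gamma\,(\partial_\epsilon\phi)^2+\mathbf 1_{\phi>0}\big(\Gamma\,\partial_\epsilon^2\phi+2\,\partial_\epsilon\Gamma\,\partial_\epsilon\phi\big)+\phi_+\partial_\epsilon^2\Gamma\Big).
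\end{aligned}
$$
The couples $(b,b')$ such that $\phi_{bb'}(\sigma,\rho,0)=0$ correspond exactly to the elements of $\mathcal I(\sigma,\rho)$. Differentiating the equation $s_\alpha(q_{j,\epsilon}(t_b))=\sigma$ gives $\partial_\epsilon t_b=-\tau_\alpha$, and likewise $\partial_\epsilon t_{b'}=-\tau_\beta$. So for these couples
$$
\Gamma=\frac{G_{\alpha\beta}}{|\dot s_\alpha||\dot s_\beta|},\qquad\partial_\epsilon\phi=\tau_\beta-\tau_\alpha .
$$
In the second variable, $\mathbf 1_{\phi>0}$ has a jump $-\operatorname{sign}\dot s_\beta$ at $\rho$, and $\delta_0(\phi)$ has an atom of mass $|\dot s_\beta|$ there.

The jump of $\mathcal K_1$ at $\rho$ is therefore the left hand side of (7), and the atom of $\mathcal K_2$ at $\rho$ is the left hand side of (8). This proves these two equalities.

Finally, if $ds_\alpha\cdot\xi\equiv0$ for all $\alpha$, then $\partial_\epsilon\phi$ vanishes identically at $\epsilon=0$. A second differentiation of the equations of the branches gives $\partial_\epsilon^2\phi=\nu_\beta-\nu_\alpha$ for the couples above. In this case $\mathcal K_2$ has no atom, and its jump at $\rho$ is the left hand side of (9). $\square$

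## 8 Chains of oscillators

We prove Theorem 5. The index $\alpha$ now runs over the bonds of the chain, with $s_\alpha=q_\alpha-q_{\alpha-1}$ and $U_g=\sum g(s_\alpha)$. We replace $L_\alpha q$ by the constant vector $\nabla s_\alpha$, and we omit $C$, $R$ and $\Omega$. For distinct bonds, $G_{\alpha\beta}=\langle\nabla s_\alpha,\nabla s_\beta\rangle$ equals $-1$ if they are neighbors and $0$ otherwise.

The proofs of (5), of Proposition 5 and of Lemmas 6, 9, 10 and 12 use the form of the interaction only through the formula for $\nabla U_g$, and are unchanged. Three steps depended on the geometry of the bodies.

First, suppose that one bond is constant on an interval, and define $P$ and $Q$ as in Section 3. Then (5) gives $\sum_{\alpha\in P,\beta\in Q}G_{\alpha\beta}=0$. The chain is connected, so $Q$ is empty and the solution is an equilibrium. As in Corollary 4, (T1) excludes equilibria from the level $\{H=h\}$. This level is thus regular, and no bond is constant on an interval along its orbits.

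Second, all the terms of (8) are now non-positive, so each of them vanishes. For neighbors $\alpha,\beta$, we obtain $\tau_\alpha=\tau_\beta$ at the times where $s_\alpha$ is rational and ordinary, hence on $\mathcal T$ by density. This proves Lemma 7, and Lemma 8 and Proposition 11 follow as before.

Third, the linear forms $s_\alpha$ determine the configuration. A synchronous field is therefore equal to $\tau(t)\dot q$ on $\mathcal T$, and if it is periodic it is trivial by Lemma 12. Proposition 11 ends the proof. $\square$

## A A transversality lemma

We prove Lemma 2 by the parametric transversality argument of [Ab1].

Let $\Phi=(\Phi_1,\dots,\Phi_r)$ be a finite subfamily of the relations. Consider a point of $Y\times(W_0+\mathcal W)$ where the total differential of $\Phi$, defined on $T_yY\times C^\infty$, is onto $\mathbb R^r$. Since $\mathcal W$ is dense, there is a finite-dimensional $F\subset\mathcal W$ such that the differential is already onto on $T_yY\times F$. This remains true on an open set containing $Y_0\times\mathcal O$, where $Y_0$ is a compact neighborhood of $y$ and $\mathcal O$ is an open neighborhood of the potential.

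Let $\mathcal N$ be the set of $W\in\mathcal O$ such that $\Phi(\cdot,W)$ has a zero in $Y_0$ at which $\partial_y\Phi$ is not onto. This set is closed in $\mathcal O$. Above an affine space parallel to $F$, the zeros of $\Phi$ in our open set form a manifold, and the points of $\mathcal N$ are critical values of its projection on that affine space. By Sard's theorem they have measure zero. So $\mathcal N$ is nowhere dense.

Countably many such neighborhoods cover the set where the total differential is onto, and there are countably many finite subfamilies. A generic $W$ therefore has the following property at every $y$: active relations whose total differentials are linearly independent also have linearly independent differentials in $y$.

Let $V$ be the span of the total differentials of all the relations active at $(y,W)$. Extracting a basis of $V$ from these differentials, we see that the restriction map $V\to T_y^*Y$ is injective. This is (T1). It also gives $\dim V\leq\dim Y$, which implies (T2). $\square$

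## References

[Ab1] R. Abraham, Transversality in manifolds of mappings, Bull. Amer. Math. Soc. **69** (1963), 470–474.

[Ab2] R. Abraham, Bumpy metrics, in *Global Analysis*, Proc. Sympos. Pure Math. **14** (1970), 1–3.

[AC] A. Albouy, A. Chenciner, Le problème des $n$ corps et les distances mutuelles, Invent. Math. **131** (1998), 151–184.

[An] D. V. Anosov, On generic properties of closed geodesics, Izv. Akad. Nauk SSSR Ser. Mat. **46** (1982), 675–709.

[B] P. Bernard, Non-degeneracy of closed orbits for generic potentials, J. Éc. polytech. Math. **11** (2024), 363–393.

[BC] P. Brunovský, S.-N. Chow, Generic properties of stationary state solutions of reaction-diffusion equations, J. Differential Equations **53** (1984), 1–23.

[CM] A. Chenciner, R. Montgomery, A remarkable periodic solution of the three-body problem in the case of equal masses, Ann. of Math. **152** (2000), 881–901.

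[O] E. Oliveira, Generic properties of Lagrangians on surfaces: the Kupka-Smale theorem, Discrete Contin. Dyn. Syst. **21** (2008), 551–569.

[RR] L. Rifford, R. Ruggiero, Generic properties of closed orbits of Hamiltonian flows from Mañé's viewpoint, Int. Math. Res. Not. (2012), no. 22, 5246–5265.

[Ro] C. Robinson, Generic properties of conservative systems I, II, Amer. J. Math. **92** (1970), 562–603 and 897–906.

[S] D. Saari, On bounded solutions of the $n$-body problem, in *Periodic Orbits, Stability and Resonances*, Reidel (1970), 76–81.

[SS] T. Schmah, C. Stoica, Saari's conjecture is true for generic vector fields, Trans. Amer. Math. Soc. **359** (2007), 4429–4448.
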